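\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\IE}{\mathrm{IE}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\bf Edge statistics of deformed Ginibre ensembles\\ via a solvable Gaussian pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Add a fixed finite-rank matrix to a complex Ginibre matrix of size $N$. Liu and Zhang proved that near a point $z_0$ of the unit circle the eigenvalues converge to a determinantal process. Its kernel is built from repeated erfc integrals and depends only on the geometric multiplicity $t$ of $z_0$ as an eigenvalue of the perturbation. We give a short proof, which also improves the error from $O(N^{-1/4})$ to the optimal $O(N^{-1/2})$. We compare the characteristic polynomial with that of an undeformed Ginibre matrix in which the spectral parameter is deleted from $t$ diagonal entries. The zeros of the latter are determinantal at every finite size. No Jordan form, duality formula or unitary group integral is needed. We also prove the quaternion analogue, for which the last two tools are still used.
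\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Finite-rank deformations of Ginibre matrices}

The eigenvalues of a non-normal matrix are much more fragile than its singular values. For example, put $\varepsilon$ in the lower left corner of a nilpotent Jordan block of size $p$. Every eigenvalue moves by $|\varepsilon|^{1/p}$, while the singular values $0,1,\dots,1$ move by at most $|\varepsilon|$.

Both behaviours appear when a fixed matrix $A_0$ is added to a large random matrix. Eigenvalues of $A_0$ outside the unit disk create outliers, as shown by Tao \cite{Ta}. Their fluctuations, found by Benaych-Georges and Rochet \cite{BR} and by Bordenave and Capitaine \cite{BC}, depend on the sizes of the Jordan blocks. For an eigenvalue $z_0$ on the unit circle, Liu and Zhang \cite{LZ} discovered that only the number of blocks matters, that is, the number of vanishing singular values of $A_0-z_0$. This is the critical case of a non-Hermitian version of the BBP transition \cite{BBP}. Later work treats normal deformations of large rank \cite{LZ2,LZ3} and eigenvector overlaps \cite{Zh}.

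The proof in \cite{LZ} first expresses the correlation functions as matrix integrals of averaged characteristic polynomials. A duality formula turns these averages into a second matrix integral. Both integrals are analysed by Laplace's method in Jordan coordinates, and the determinant emerges at the end from the Harish-Chandra--Itzykson--Zuber (HCIZ) formula. Our aim is a short proof in which the determinant is present from the start.

\subsection{Main results}

\begin{definition}
Let $G_d$ be a $d\times d$ matrix with independent entries of density $\pi^{-1}e^{-|g|^2}$. For a fixed complex $r\times r$ matrix $A_0$, the ensemble $\mathrm{GinUE}_N(A_0)$ is the law of
\begin{equation}\label{model}
X=A_0\oplus 0_{N-r}+N^{-1/2}G_N .
\end{equation}
The continuous $n$-point correlation function of its eigenvalues is denoted by $R_N^{(n)}$.
\end{definition}

The repeated erfc integrals are
\[
\IE_{-1}(z)=\frac{e^{-z^2/2}}{\sqrt{2\pi}},\qquad
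\IE_s(z)=\frac1{\sqrt{2\pi}\,s!}\int_0^\infty y^se^{-(y+z)^2/2}\,\dd y\quad(s=0,1,\dots),
\]
and the kernel of \cite{LZ} is
\begin{equation}\label{kernel}
K_t(z,w)=\sqrt{\tfrac2\pi}\;t!\,e^{(z+\bar w)^2/2}
\sqrt{\IE_{t-1}(-z-\bar z)\,\IE_{t-1}(-w-\bar w)}\;\IE_t(z+\bar w).
\end{equation}

\begin{theorem}\label{main}
Let $A_0$ be any complex $r\times r$ matrix, let $|z_0|=1$, and put $t=\dim\ker(A_0-z_0)$. For each fixed $n$, uniformly for $\hat z_1,\dots,\hat z_n$ in a compact subset of $\CC$,
\begin{equation}\label{limit}
\frac1{N^n}R_N^{(n)}\Big(z_0+\frac{\hat z_1}{\sqrt N},\dots,z_0+\frac{\hat z_n}{\sqrt N}\Big)
=\det\big[K_t(z_0^{-1}\hat z_i,z_0^{-1}\hat z_j)\big]_{i,j=1}^n+O(N^{-1/2}).
\end{equation}
\end{theorem}

This is the main theorem of Liu and Zhang \cite[Theorem 1.5]{LZ}, where the error is $O(N^{-1/4})$. The exponent $1/2$ is optimal. Indeed, for $A_0=0$, $n=1$ and $\hat z_1=0$, Ramanujan's estimate shows that the left side is
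\[
\frac{e^{-N}}\pi\sum_{j<N}\frac{N^j}{j!}=\frac1{2\pi}-\frac{1+o(1)}{3\pi\sqrt{2\pi N}} .
\]

For the quaternion analogue, let $\JJ$ be block diagonal with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. A complex matrix $H$ of even size is called quaternion if $H\JJ=\JJ\bar H$. Define
\begin{equation}\label{fs}
f_s(z,w)=\frac1{2\pi}\iint_{0<v<u}(u^2-v^2)^s\,e^{-\frac12(u^2+v^2)-(z+w)u}\sinh\big(v(z-w)\big)\,\dd u\,\dd v .
\end{equation}

\begin{theorem}\label{quat}
In \eqref{model}, let $N$ and $r$ be even and let $A_0$ be quaternion. Let $G_N$ consist of independent blocks $\left[\begin{smallmatrix}g&g'\\-\bar g'&\bar g\end{smallmatrix}\right]$, with $g,g'$ independent standard complex Gaussians. Let $R^{(n)}_N$ refer to the eigenvalues in the upper half-plane, extended to $\CC^n$ by reflection in each variable. Let $|z_0|=1$ and $t=\dim_\CC\ker(A_0-z_0)$.

If $z_0\ne\pm1$, then \eqref{limit} holds with error $O(N^{-1/4})$. If $z_0=\pm1$, then the left side of \eqref{limit} equals, uniformly on compact sets,
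\begin{equation}\label{limit4}
\prod_{k=1}^n2(\bar\zeta_k-\zeta_k)\,\IE_{t-1}(-\zeta_k-\bar\zeta_k)\cdot\Pf\big[f_{t/2}(\eta_i,\eta_j)\big]_{i,j=1}^{2n}+O(N^{-1/4}),
\end{equation}
where $\zeta_k=z_0^{-1}\hat z_k$ and $\eta=(\zeta_1,\bar\zeta_1,\dots,\zeta_n,\bar\zeta_n)$.
\end{theorem}

This is \cite[Theorem 1.6]{LZ}, with dimensions counted over $\CC$ and two adjustments to the printed formulas. Our powers of $2$ are those that give density $1/\pi$ in the bulk. The region in \eqref{fs} is $u>v$ rather than $u>v/\sqrt2$, in agreement with the last change of variables in \cite[Section 5.4]{LZ}.

The idea behind Theorem \ref{main} is as follows. Near $z_0$, the upper left corner of $\sqrt N(X-z)$ has $r-t$ singular values of order $\sqrt N$ and $t$ of order one. The large ones factor out of the determinant. What remains is, to leading order, the determinant of the pencil
\[
G-0_t\oplus \lambda\II,\qquad \lambda=\sqrt N z ,
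\]
whose zeros form a rotation-invariant determinantal process. The error terms are determinants of the same kind, with other values in place of $t$. One exact formula therefore gives both the limit and the error bound.

We keep from \cite[Proposition 1.3]{LZ} the reduction to averaged characteristic polynomials, but remove one eigenvector at a time. This device goes back to Edelman, Kostlan and Shub \cite{EKS}. For ordinary eigenvalues, Proposition \ref{deflate} is the formula of Maltsev and Osman \cite{MO}, and the Kac--Rice identity in its proof appears in the work of Fyodorov \cite{Fy}. The pencil is a relative of the solvable quotients and products in \cite{Kr,ARRS}. The case $s=0$ of Proposition \ref{pencil} is due to Akemann and Vernizzi \cite{AV}; see \cite{FK} for related moment formulas. Our contribution is the reduction of the deformed ensemble to this pencil, and the use of singular values in place of Jordan blocks.

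Section \ref{sec2} contains the exact formulas, and Section \ref{sec3} the asymptotics of characteristic polynomials. The proof of Theorem \ref{main} ends in Section \ref{sec41}. Section \ref{sec42} is needed only for Theorem \ref{quat}.

\section{Gaussian pencils}\label{sec2}

\subsection{Notation}

\begin{itemize}
\item {\bf Norms.} $|v|$ is the Euclidean norm and $\|M\|$ the operator norm. Differentials of complex variables denote Lebesgue measure, and $\Delta(z)=\prod_{i<j}(z_i-z_j)$.

\item {\bf Edge variables.} From Section \ref{sec3} on,
\[
m=N-r,\qquad \zeta_k=z_0^{-1}\hat z_k,\qquad x_k=\zeta_k+\bar\zeta_k,\qquad z_k=z_0(\sqrt N+\zeta_k),
\]
and likewise without indices. The left side of \eqref{limit} is the correlation function $\rho_n(z_1,\dots,z_n)$ of $\sqrt NX$.

\item {\bf Corner.} The singular values of $A_0-z_0$ are $a_1\le\dots\le a_r$, and exactly the first $t$ vanish. For an $r\times r$ matrix $B$, put
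\[
\br B=1+\|B-\sqrt NA_0\|,\qquad \Theta=N^{r-t/2}\prod_{j>t}a_j^2 .
\]

\item {\bf Errors.} Implied constants are uniform in large $N$, in $B$, and in the $\zeta$ variables on compact sets.
\end{itemize}

\subsection{Correlation functions}

Let $M,C$ be $d\times d$ matrices and $v$ a unit vector with $Cv\ne0$. Choose, in any measurable way, unitary matrices $U,V$ with first columns $Cv/|Cv|$ and $v$. Deleting the first row and column of $U^*MV$ and $U^*CV$ gives the \emph{deflation} of $(M,C)$ along $v$. The first column of $U^*CV$ is $|Cv|e_1$, so deflation lowers the rank of $C$ by exactly one.

\begin{proposition}\label{deflate}
Let $n\le\operatorname{rank}C$. Take $G_{d-n}$ and uniform unit vectors $v_k\in\CC^{d-k+1}$, all independent. Put $(M_0,C_0)=(M,C)$, and let $(M_k,C_k)$ be the deflation of $(M_{k-1},C_{k-1})$ along $v_k$. The zeros of $p(\lambda)=\det(G_d+M-\lambda C)$ have $n$-point correlation function
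\begin{equation}\label{corr}
|\Delta(z)|^2\,\E\prod_{k=1}^n
\frac{|C_{k-1}v_k|^{2k}\,e^{-|(M_{k-1}-z_kC_{k-1})v_k|^2}}{\pi\,(d-k)!}\,
\big|\det(G_{d-n}+M_n-z_kC_n)\big|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $H(\lambda)=G_d+M-\lambda C$. Almost surely $p(0)\ne0$, so $p$ has finitely many zeros. By Fubini's theorem there is a fixed unit vector that is almost surely not orthogonal to $\ker H(z)$ at any zero $z$. By unitary invariance we may take it to be $e_1$. Each kernel then contains a vector $u=(1,\xi)$, $\xi\in\CC^{d-1}$.

Let $g$ be the first column of $G_d$, and condition on the other columns. Then $H(z)u=g-\Psi(z,\xi)$ for a polynomial map $\Psi:\CC^d\to\CC^d$. If $H(z)u=0$, then
\[
p(\lambda)=(z-\lambda)\det\big[Cu,H(\lambda)e_2,\dots,H(\lambda)e_d\big],
\]
so the real Jacobian of $\Psi$ at $(z,\xi)$ is $|p'(z)|^2$. By Sard's theorem the zeros are almost surely simple, and hence correspond bijectively to the solutions of $\Psi(z,\xi)=g$.

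Change variables from $g$ to $(z,\xi)$ by the area formula, and average over the other columns. With $v=u/|u|$, the density of $H(z)u$ at $0$ is $(\pi|u|^2)^{-d}e^{-|(M-zC)v|^2}$. Also, $\pi^{1-d}(d-1)!\,|u|^{-2d}\dd\xi$ is the law of the line through a uniform unit vector. Thus, for $\varphi\ge0$ and uniform $v$,
\begin{equation}\label{KR}
\E\sum_{p(z)=0}\varphi(z,G_d)=\int_\CC\E_v\bigg[\frac{e^{-|(M-zC)v|^2}}{\pi(d-1)!}\,
\E\Big(|p'(z)|^2\varphi(z,G_d)\,\Big|\,H(z)v=0\Big)\bigg]\dd z .
\end{equation}

The condition $H(z)v=0$ does not affect $G_d$ on $v^\perp$, and makes the first column of $U^*H(\lambda)V$ equal to $(z-\lambda)|Cv|e_1$. Therefore
\[
|p(\lambda)|=|\lambda-z|\,|Cv|\,|p_1(\lambda)|,\qquad\text{where } p_k(\lambda)=\det(G_{d-k}+M_k-\lambda C_k).
\]
The other zeros of $p=p_0$ are those of $p_1$, so we may apply \eqref{KR} again. After $n$ steps the Jacobians are the squares of
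\[
|p_{k-1}'(z_k)|=|p_n(z_k)|\prod_{j\ge k}|C_{j-1}v_j|\prod_{j>k}|z_k-z_j|,\qquad k=1,\dots,n.
\]
Multiplying them gives \eqref{corr}.
\end{proof}

\subsection{A solvable pencil}

\begin{proposition}\label{pencil}
For integers $s\ge0$ and $1\le n\le m$, let $D_s(z)=\det(G_{s+m-n}-0_s\oplus z\II_{m-n})$. For all $z_1,\dots,z_n\in\CC$,
\begin{equation}\label{exact}
|\Delta(z)|^2\,\E\prod_{k=1}^n\frac{|D_s(z_k)|^2}{(m-k)!}=\det\big[\kappa_s(z_i\bar z_j)\big]_{i,j=1}^n,\qquad
\kappa_s(w)=\int_0^\infty\frac{(w+y)^{m-1}}{(m-1)!}\,y^se^{-y}\,\dd y .
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{deflate} with $M=0$ and $C=0_s\oplus\II_m$. The subspace $\operatorname{ran}C\cap(Cv)^\perp$ has dimension $m-1$, is orthogonal to $v$ and $Cv$, and is fixed pointwise by $C$. So the deflation of $C$, a contraction of rank $m-1$, has $m-1$ singular values equal to one. We may therefore choose the unitary matrices so that $C_k=0_s\oplus\II_{m-k}$ for all $k$.

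For $s\ge1$, the variable $|C_{k-1}v_k|^2$ has the beta density $\frac{(s+m-k)!}{(m-k)!(s-1)!}u^{m-k}(1-u)^{s-1}$. The factor $u^k$ in \eqref{corr} makes the power of $u$ independent of $k$. Hence the $n$-point function is
\begin{equation}\label{gas}
|\Delta(z)|^2\,\E\prod_{k=1}^n\frac{\omega_s(z_k)|D_s(z_k)|^2}{\pi(m-k)!},\qquad
\omega_s(z)=\int_0^1\frac{u^m(1-u)^{s-1}}{(s-1)!}e^{-u|z|^2}\dd u .
\end{equation}
The same holds for $s=0$, with $\omega_0(z)=e^{-|z|^2}$.

When $n=m$, the determinant $D_s$ does not depend on $z$. So the $m$ zeros have joint density proportional to $|\Delta(z)|^2\prod_k\omega_s(z_k)$. The weight is radial, so the monomials are orthogonal, with
\[
h_l=\frac1\pi\int_\CC|z|^{2l}\omega_s(z)\,\dd z=\frac{l!\,(m-1-l)!}{(m-1-l+s)!},\qquad 0\le l<m .
\]
As for the Ginibre ensemble \cite[Chapter 15]{Me}, the $n$-point function of such a density is
\[
\prod_k\frac{\omega_s(z_k)}{\pi}\,\det\Big[\sum_{l<m}\frac{(z_i\bar z_j)^l}{h_l}\Big].
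\]
By the binomial theorem the sum is $\kappa_s(z_i\bar z_j)$. Comparison with \eqref{gas} gives \eqref{exact} almost everywhere, and then everywhere by continuity.
\end{proof}

\section{Autocorrelations of characteristic polynomials}\label{sec3}

The asymptotics rest on one scalar estimate.

\begin{lemma}\label{scalar}
Fix an integer $b\ge0$ and $L>0$. Let $\psi_N(w)=(1+w/\sqrt N)^{N-b}e^{-\sqrt Nw}$, replaced by $0$ for real $w<-\sqrt N$. Then
\[
\psi_N(w)=e^{-w^2/2}+O\big(N^{-1/2}e^{-L|w|}\big),
\]
uniformly on the real line and on the half-strip $\Re w\ge-L$, $|\Im w|\le L$.
\end{lemma}

\begin{proof}
For $|w|\le N^{1/6}$, Taylor's formula gives $\psi_N(w)=e^{-w^2/2}\big(1+O(N^{-1/2}(1+|w|^3))\big)$. For $|w|>N^{1/6}$, both $\psi_N(w)$ and $e^{-w^2/2}$ are $O(e^{-N^{1/6}|w|/5})$. To see this for $\psi_N$, note that wherever it is nonzero, $|1+w/\sqrt N|\le1+y$ with $y=\Re w/\sqrt N+L^2/N$. Then use $\log(1+y)\le y-\frac14\min(|y|,y^2)$.
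\end{proof}

\begin{proposition}\label{auto}
For an $r\times r$ matrix $B$, define
\[
F(B)=\Theta^{-n}|\Delta(\zeta)|^2\,\E\prod_{k=1}^n\frac{e^{-N-\sqrt Nx_k}}{(m-k)!}\big|\det(G_{N-n}+B\oplus0-z_k)\big|^2 .
\]
Then
\[
F(B)=\det\big[t!\,e^{\zeta_i\bar\zeta_j}\,\IE_t(\zeta_i+\bar\zeta_j)\big]_{i,j=1}^n+O\big(N^{-1/2}\br B^{2nr}\big).
\]
\end{proposition}

\begin{proof}
{\bf Step 1: The pencil at the edge.}
Let $0\le s\le r$. Write $z_i\bar z_j=N+\sqrt Nw$, so that $w=\zeta_i+\bar\zeta_j+N^{-1/2}\zeta_i\bar\zeta_j$. Lemma \ref{scalar} with $b=r+1$ and Stirling's formula give
\begin{equation}\label{kappa}
N^{-s/2}e^{-z_i\bar z_j}\kappa_s(z_i\bar z_j)=\frac{N^{m-1/2}e^{-N}}{(m-1)!}\int_0^\infty y^s\psi_N(w+y)\,\dd y
=s!\,\IE_s(\zeta_i+\bar\zeta_j)+O(N^{-1/2}).
\end{equation}
Define $c_N>0$ by $c_N^{2n}=\prod_k\big(e^{-N}/(m-k)!\big)$, and consider the entire function
\[
\widehat D_s(\zeta)=c_Ne^{-\sqrt N\zeta}N^{-s/4}D_s(z).
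\]
By \eqref{exact} and \eqref{kappa},
\begin{equation}\label{edge}
|\Delta(\zeta)|^2\,\E\prod_{k=1}^n|\widehat D_s(\zeta_k)|^2=\det\big[s!\,e^{\zeta_i\bar\zeta_j}\,\IE_s(\zeta_i+\bar\zeta_j)\big]+O(N^{-1/2}).
\end{equation}
The value $|\widehat D_s(\zeta)|^2$ is at most the mean of $|\widehat D_s(\zeta_k)|^2$ over the circle $|\zeta_k-\zeta|=k$. Multiply these inequalities for $k=1,\dots,n$. Since $|\Delta|\ge1$ on the product of the circles, \eqref{edge} yields
\begin{equation}\label{moment}
\E|\widehat D_s(\zeta)|^{2n}=O(1).
\end{equation}

{\bf Step 2: Expansion in the corner.}
Multiply the first $r$ rows and the first $r$ columns by the unitary factors in a singular value decomposition of $A_0-z_0$. This preserves the law of $G_{N-n}$ and the modulus of the determinant. It replaces the corner $B-z$ by
\[
S=\sqrt N\diag(a_1,\dots,a_r)+O(\br B),
\]
which is deterministic. The whole matrix becomes $H+S\oplus0$, where $H=G_{N-n}-0_r\oplus z\II_{m-n}$.

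For $I,J\subset\{1,\dots,r\}$ with $|I|=|J|=s$, let $D_{I,J}$ be the minor of $H$ with rows $I$ and columns $J$, together with the last $m-n$ rows and columns. As a function of $z$ it has the law of $D_s$. Normalize it in the same way to get $\widehat D_{I,J}$. Multilinearity of the determinant gives
\begin{equation}\label{expand}
\Theta^{-1/2}c_Ne^{-\sqrt N\zeta}\det(H+S\oplus0)=\sum_{I,J}c_{I,J}\,\widehat D_{I,J}(\zeta),\qquad
c_{I,J}=\pm\,\Theta^{-1/2}N^{s/4}\det S_{I^c,J^c}.
\end{equation}
Each term of $\det S_{I^c,J^c}$ contains at most $r-\max(s,t)$ of the large entries $\sqrt Na_j$, $j>t$. Hence $c_{I,J}=O(N^{-|s-t|/4}\br B^r)$. When $s=t$, all $r-t$ large entries occur only for the \emph{main} pair $I=J=\{1,\dots,t\}$. So the main coefficient is $1+O(N^{-1/2}\br B^r)$, and every other coefficient is $O(N^{-1/4}\br B^r)$.

Insert \eqref{expand} into $F(B)$ and multiply out. Each term contains a product of $2n$ normalized minors or their conjugates, whose expectation is $O(1)$ by \eqref{moment} and H\"older's inequality.

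The term with only main factors is evaluated by \eqref{edge} with $s=t$. Terms with at least two other factors are $O(N^{-1/2}\br B^{2nr})$. A term with exactly one other factor has mean zero. Indeed, one of the first $r$ rows or columns of $H$ then occurs in exactly $1$ or $2n-1$ of the minors, and changing its sign preserves the law of $H$ while reversing the sign of the product.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{main}}\label{sec41}

We use Proposition \ref{deflate} with $C=\II$ and $U=V$, so that deflation is compression to $v^\perp$. Let $M=B\oplus0$ and $v=(q,v')$, with $q\in\CC^r$ and $v'\ne0$. An orthonormal basis of $v^\perp$ is given by the $r$ columns of
\begin{equation}\label{basis}
\begin{bmatrix}(\II_r-qq^*)^{1/2}\\-v'q^*/|v'|\end{bmatrix},
\end{equation}
followed by an orthonormal basis of $0\oplus(v')^\perp$. In this basis the compression is $B_q\oplus0$, where
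\[
B_q=(\II_r-qq^*)^{1/2}B\,(\II_r-qq^*)^{1/2}.
\]
Clearly $\|B_q\|\le\|B\|$ and $\|B_q-B\|\le2\|B\||q|^2$. So deflation preserves the set $\mathcal B=\{B:\|B\|\le\sqrt N\|A_0\|\}$, and on this set
\begin{equation}\label{move}
\br{B_q}\le\br B+2\|A_0\|\,\tau,\qquad \tau:=\sqrt N|q|^2 .
\end{equation}

For a fixed integer $b\ge0$ and a function $\varphi$ on $\mathcal B$, define
\[
(T\varphi)(B)=\Theta\int_{|q|<1}(1-|q|^2)^{N-b}\,e^{|zq|^2-|(B-z)q|^2}\,\varphi(B_q)\,\frac{\dd q}{\pi^r}.
\]

\begin{lemma}\label{vector}
Let $\alpha=O(1)$ be independent of $B$, and let $0<\beta\le\frac12$ and $\ell\ge0$. If $\varphi(B)=\alpha+O(N^{-\beta}\br B^\ell)$ on $\mathcal B$, then on $\mathcal B$
\[
(T\varphi)(B)=\alpha\,W_t(x)+O\big(N^{-\beta}\br B^{\ell+2r+2}\big),\qquad W_t(x)=\sqrt{2\pi}\,e^{x^2/2}\,\IE_{t-1}(-x).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{scalar}, for all $\tau\ge0$,
\begin{equation}\label{gN}
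(1-|q|^2)_+^{N-b}e^{|zq|^2}=\psi_N(-\tau)\,e^{(x+|\zeta|^2/\sqrt N)\tau}=e^{x\tau-\tau^2/2}+O(N^{-1/2}e^{-\tau}).
\end{equation}
Fix a small $c>0$. If $\br B\ge c\sqrt N$, the crude bound $T\varphi=O(N^r\br B^\ell)$, which follows from \eqref{move} and \eqref{gN}, is enough. So assume $\br B<c\sqrt N$.

By Weyl's inequality, the singular values of $B-z$ are $\sigma_j=\sqrt Na_j+O(\br B)$, and $\sigma_j\ge\sqrt Na_j/2$. Write $q$ in a basis of right singular vectors, and put
\[
y_j=\sqrt N|q_j|^2\quad(j\le t),\qquad y_j=\sigma_j^2|q_j|^2\quad(j>t),\qquad
\tau_0=\sum_{j\le t}y_j,\qquad \tau_1=\sum_{j>t}y_j .
\]
The measure $\Theta\,\dd q/\pi^r$ becomes $\dd y$ on $\mathbb R_+^r$, times the uniform law of the phases, times the constant
\[
\prod_{j>t}Na_j^2\sigma_j^{-2}=1+O(N^{-1/2}\br B).
\]
Moreover,
\[
0\le\tau-\tau_0=O(N^{-1/2}\tau_1),\qquad 0\le|(B-z)q|^2-\tau_1=O(N^{-1/2}\br B^2\tau_0).
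\]
By \eqref{gN}, the weight multiplying $\varphi(B_q)$ is therefore $O(e^{-\tau_0-\tau_1})$, and it equals
\[
e^{x\tau_0-\tau_0^2/2-\tau_1}+O\big(N^{-1/2}\br B^2(1+\tau_0+\tau_1)e^{-\tau_0-\tau_1}\big).
\]
The integral of the first term is $1$ if $t=0$, and $\frac1{(t-1)!}\int_0^\infty y^{t-1}e^{xy-y^2/2}\dd y$ otherwise. In both cases it is $W_t(x)$. Finally, \eqref{move} gives $\varphi(B_q)-\alpha=O\big(N^{-\beta}\br B^\ell(1+\tau_0+\tau_1)^\ell\big)$, which contributes $O(N^{-\beta}\br B^\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first $r$ coordinates of a uniform unit vector in $\CC^d$ have density
\[
\frac{(d-1)!}{\pi^r(d-r-1)!}(1-|q|^2)_+^{d-r-1}.
\]
For $M=B\oplus0$ we also have
\[
|(M-z)v|^2=|(B-z)q|^2-|zq|^2+|z|^2,\qquad |z|^2=N+\sqrt Nx+|\zeta|^2 .
\]
Let $T_k$ be the operator $T$ with $\zeta=\zeta_k$ and $b=r+k$. Then \eqref{corr} reads exactly
\[
\rho_n(z_1,\dots,z_n)=(T_1\cdots T_nF)(\sqrt NA_0)\prod_{k=1}^n\frac{e^{-|\zeta_k|^2}}\pi .
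\]
Apply Proposition \ref{auto}, and then Lemma \ref{vector} $n$ times with $\beta=\frac12$. Since $\br{\sqrt NA_0}=1$,
\[
\rho_n=\det\big[t!\,e^{\zeta_i\bar\zeta_j}\IE_t(\zeta_i+\bar\zeta_j)\big]\prod_{k=1}^n\sqrt{\tfrac2\pi}\;e^{x_k^2/2-|\zeta_k|^2}\,\IE_{t-1}(-x_k)+O(N^{-1/2}).
\]
Now $x_k^2/2-|\zeta_k|^2=(\zeta_k^2+\bar\zeta_k^2)/2$. Moving the product into the rows and columns gives $\det[K_t(\zeta_i,\zeta_j)]$.
\end{proof}

\begin{remark}
By \eqref{gN}, the weight in \eqref{gas} satisfies $\omega_t(z)=N^{-t/2}e^{-|z|^2}\big(W_t(x)+O(N^{-1/2})\big)$. Together with \eqref{kappa}, this shows that $K_t$ is also the edge kernel of the pencil $G-0_t\oplus\lambda\II$ itself.
\end{remark}

\subsection{Proof of Theorem \ref{quat}}\label{sec42}

Now $G_d$ is the quaternion Gaussian matrix. Lemma \ref{vector} still applies. The minors in \eqref{expand} are in general not quaternion, so here we replace Proposition \ref{auto} by the duality of \cite[Corollary 2.5]{LZ}, which we reprove; see \cite{Gr} for its complex form. The final integrals are evaluated as in \cite{LZ}.

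\medskip\noindent{\bf Step 1: Deflation.}
Identity \eqref{KR} remains valid for quaternion $M$ and $C=\II$. The compact symplectic group is transitive on unit vectors, and $G_dv$ is still a standard Gaussian vector. The only change is that $H(z)u=\mathcal L_\xi g-\Psi(z,\xi)$, with the invertible real-linear map $\mathcal L_\xi g=g-\xi_1\JJ\bar g$. At a solution, the Jacobian of $\mathcal L_\xi^{-1}\Psi$ is $|p'(z)|^2/|\det\mathcal L_\xi|$, and the extra factor converts the density of $g$ into that of $\mathcal L_\xi g$.

If $H(z)v=0$, then $\JJ\bar v$ is an eigenvector for $\bar z$, and we compress to $\{v,\JJ\bar v\}^\perp$. This gives $p(\lambda)=(\lambda-z)(\lambda-\bar z)p_1(\lambda)$. In \eqref{basis} and in $B_q$, the vectors $q$ and $v'/|v'|$ are replaced by the two-column quaternion matrices having them as first columns. Since $q\perp\JJ\bar q$, the set $\mathcal B$ is preserved and \eqref{move} holds. Lemma \ref{vector} uses nothing else about $B_q$. Taking $b=r+2k-1$ in $T_k$, we obtain
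\begin{equation}\label{corr4}
\rho_n=\mathcal V\cdot(T_1\cdots T_n\Phi)(\sqrt NA_0)\prod_{k=1}^n\frac{e^{-|z_k|^2}}{\pi(m-2k+1)!},
\end{equation}
where, with $(\lambda_1,\dots,\lambda_{2n})=(z_1,\bar z_1,\dots,z_n,\bar z_n)$,
\[
\mathcal V=\prod_k|z_k-\bar z_k|^2\prod_{i<j}|z_i-z_j|^2|z_i-\bar z_j|^2,\qquad
\Phi(B)=\Theta^{-n}\,\E\prod_{i=1}^{2n}\det(G_{N-2n}+B\oplus0-\lambda_i).
\]

\noindent{\bf Step 2: Duality.}
Let $Y$ be a complex symmetric $2n\times2n$ matrix with density $4^{-n}\pi^{-n(2n+1)}e^{-\frac12\Tr YY^*}$. For matrices $H_1,\dots,H_{2n}$ of the same even size, define a Berezin integral over anticommuting vectors $\chi_i,\theta_i$:
\[
\Pi(H;Y)=\int\exp\Big\{\sum_i\chi_i^\tp H_i\theta_i+\frac12\sum_{i,j}\big(Y_{ij}\,\chi_i^\tp\JJ\chi_j-\bar Y_{ij}\,\theta_i^\tp\JJ\theta_j\big)\Big\}.
\]
It is normalized by $\Pi(H;0)=\prod_i\det H_i$. Up to sign, it is the Pfaffian of the quadratic form in the exponent.

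We have $\E\,G_{ab}G_{cd}=\JJ_{ac}\JJ_{bd}$ and $\E\,Y_{ij}\bar Y_{kl}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. Hence the exponential of $\sum_i\chi_i^\tp G\theta_i$ and that of the $Y$ terms have the same mean, namely $\exp\{-\frac12\sum_{i,j}(\chi_i^\tp\JJ\chi_j)(\theta_i^\tp\JJ\theta_j)\}$. Thus
\[
\E\prod_i\det(G+H_i)=\E\,\Pi(H;Y).
\]
The function $\Pi$ factorizes over diagonal blocks of even size. If $H_i=h_i\II_2$, the exponent is bilinear in $(\chi^1,-\theta^2)$ and $(\theta^1,\chi^2)$, where superscripts label the two coordinates. This gives
\begin{equation}\label{block}
\Pi(H;Y)=\det\begin{bmatrix}h&Y\\-\bar Y&h\end{bmatrix},\qquad h=\diag(h_i).
\end{equation}
Put $\Lambda=\diag(\lambda_i)$ and $Q=\Lambda^{-1}Y\Lambda^{-1}\bar Y$, and write $\Pi_B(Y)$ for $\Pi$ with $H_i=B-\lambda_i$. Then
\begin{equation}\label{dual}
\Phi(B)=\Theta^{-n}\,\E\big[\Pi_B(Y)\det(\II+Q)^{m/2-n}\big]\prod_k|z_k|^{2m-4n}.
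\end{equation}

\noindent{\bf Step 3: The corner.}
Write $\lambda_i=\epsilon_i(\sqrt N+\eta_i)$, where $\epsilon=(z_0,\bar z_0,\dots,z_0,\bar z_0)$. Split $Y=N^{1/4}Y_1+Y_0$, where $Y_1$ is supported on the entries with $\epsilon_i\epsilon_j=1$ and $Y_0$ on the others. For $z_0=\pm1$ we have $Y_0=0$. Otherwise $Y_1$ is determined by the $n\times n$ matrix $Z=[(Y_1)_{2i-1,2j}]$. With $\br Y=1+\|Y_0\|+\|Y_1\|$, we claim that
\begin{equation}\label{corner4}
\Theta^{-n}\Pi_B(Y)=|\det Y_1|^t+O\big(N^{-1/4}\br B^{2nr}\br Y^{2nr}\big).
\end{equation}

We have $\Pi_B=\pm\Pf(N^{1/2}P_2+N^{1/4}P_1+P_0)$. Here $P_2$ comes from the matrices $A_0-\epsilon_i$ and has rank $4n(r-t)$, $P_1$ comes from $Y_1$, and $P_0=O(\br B+\|Y_0\|)$. This Pfaffian has total degree $2nr$, and degree at most $2n(r-t)$ in the scalar multiplying $P_2$. Every term involving $P_0$ thus carries at most $N^{nr-nt/2-1/4}$, so we may set $P_0=0$. The value is then
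\begin{equation}\label{sv4}
\prod_{j=1}^r\det\big(Na_j^2+\sqrt N\,Y_1Y_1^*\big)^{1/2},
\end{equation}
which implies \eqref{corner4}.

To check \eqref{sv4}, put $H=\sqrt N(A_0-z_0)$. If $z_0=\pm1$, then $H$ is quaternion, and $\Pi$ is unchanged by $H\mapsto UHV$ for quaternion unitary $U,V$. The quaternion singular value decomposition reduces \eqref{sv4} to \eqref{block}. If $z_0\ne\pm1$, then $H_{2i-1}=H$ and $H_{2i}=\JJ\bar H\JJ^{-1}$. The exponent is bilinear in $(\chi_{2i-1},-\JJ\theta_{2i})_i$ and $(\theta_{2i-1},\JJ\chi_{2i})_i$, so
\[
\Pi=\det\begin{bmatrix}\II_n\otimes H&N^{1/4}Z\otimes\II_r\\-N^{1/4}Z^*\otimes\II_r&\II_n\otimes H^*\end{bmatrix}.
\]
The singular value decomposition of $H$ again gives \eqref{sv4}.

\medskip\noindent{\bf Step 4: The limit.}
Put $\mathcal E_N=e^{-\frac12\Tr YY^*}\det(\II+Q)^{m/2-n}$ and
\[
\mathcal E=\exp\Big\{-\frac14\Tr(Y_1Y_1^*)^2-\sum_{i,j}\eta_i|(Y_1)_{ij}|^2-\frac12\sum_{i,j}(1-\bar\epsilon_i\bar\epsilon_j)|(Y_0)_{ij}|^2\Big\}.
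\]
For each fixed $\ell$ we claim that
\begin{equation}\label{L1}
\int|\mathcal E_N-\mathcal E|\,\br Y^\ell\,\dd Y_0\,\dd Y_1=O(N^{-1/4}).
\end{equation}

Let $\delta=1/100$ and $\mu=\min_i|\lambda_i|^2=N+O(\sqrt N)$. By the Cauchy--Binet formula,
\[
|\det(\II+Q)|=\bigg|\sum_{|I|=|J|}\frac{|\det Y_{I,J}|^2}{\prod_{i\in I}\lambda_i\prod_{j\in J}\lambda_j}\bigg|\le\det(\II+YY^*/\mu).
\]
If the eigenvalues of $YY^*$ are $\mu y_j/\sqrt N$, this gives $|\mathcal E_N|^2\le\prod_j\psi_N(y_j)e^{O(y_j)}$, with $b=r+2n$. By Lemma \ref{scalar}, $\mathcal E_N=O(e^{-\Tr YY^*/\sqrt N})$. So the region $\|Y\|>N^{1/4+\delta}$ contributes less than any power of $N^{-1}$.

On its complement, first-order expansion of $\log\det(\II+Q)$ gives $\log|\mathcal E_N|\le-c\|Y_0\|^2+O(N^{4\delta})$ for some $c>0$. So the region $\|Y_0\|>N^{3\delta}$ is negligible too. Both regions are clearly negligible for $\mathcal E$.

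On what remains, $\br Y=O(N^{3\delta})$. We expand to second order, using
\[
\Tr Q=\sum_{i,j}\frac{|Y_{ij}|^2}{\lambda_i\lambda_j},\qquad
\frac{m-2n}{\lambda_i\lambda_j}=\bar\epsilon_i\bar\epsilon_j\Big(1-\frac{\eta_i+\eta_j}{\sqrt N}\Big)+O(N^{-1}),
\]
and $\sqrt NQ=Y_1Y_1^*+O(N^{-1/4}\br Y^2)$. The result is $\mathcal E_N=\mathcal E\,\big(1+O(N^{-1/4}\br Y^6)\big)$, which proves \eqref{L1}.

Stirling's formula gives
\[
\prod_{k=1}^n\frac{e^{-|z_k|^2}|z_k|^{2m-4n}}{(m-2k+1)!}=\big(1+O(N^{-1/2})\big)N^{-n^2-n/2}\prod_{k=1}^n\frac{e^{-x_k^2/2}}{\sqrt{2\pi}} .
\]
Combine this with \eqref{corr4}, \eqref{dual}, \eqref{corner4}, \eqref{L1} and Lemma \ref{vector} for $\beta=\frac14$. If $Y_1$ has $\nu$ free complex entries, we get
\begin{equation}\label{rho4}
\rho_n=\frac{\mathcal V\,N^{\nu/2-n^2-n/2}}{4^n\pi^{2n(n+1)}}
\bigg(\prod_{k=1}^n\IE_{t-1}(-x_k)\int|\det Y_1|^t\,\mathcal E\,\dd Y_0\,\dd Y_1+O(N^{-1/4})\bigg).
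\end{equation}

\noindent{\bf Step 5: Matrix integrals.}
For a weight $\gamma$ on $\mathbb R_+$, symmetric $Y$ of size $2n$ and square $Z$ of size $n$, we have, whenever the integrals converge absolutely,
\begin{align}
\Delta(\eta)\int\det\gamma(YY^*)\,e^{-\sum\eta_i|Y_{ij}|^2}\frac{\dd Y}{\pi^{n(2n+1)}}
&=\Pf\Big[\iint\operatorname{sgn}(y'-y)\gamma(y)\gamma(y')e^{-\eta_iy-\eta_jy'}\dd y\,\dd y'\Big],\label{int4}\\
|\Delta(\zeta)|^2\int\det\gamma(ZZ^*)\,e^{-\sum(\zeta_i+\bar\zeta_j)|Z_{ij}|^2}\frac{\dd Z}{\pi^{n^2}}
&=\det\Big[\int\gamma(y)e^{-(\zeta_i+\bar\zeta_j)y}\dd y\Big].\label{int2}
\end{align}
Indeed, the decompositions $Y=U\sqrt y\,U^\tp$ and $Z=U\sqrt y\,V$, with $y$ diagonal, have Jacobians proportional to $|\Delta(y)|$ and $\Delta(y)^2$ \cite{Hua}. By the HCIZ formula, the Haar mean of $e^{-\Tr(\diag(\eta)UyU^*)}$ is a constant times $\det[e^{-\eta_iy_j}]/(\Delta(\eta)\Delta(y))$. The de Bruijn and Andr\'eief identities \cite{Fo,Me} then give the right sides, up to constants depending only on $n$. These constants are fixed by taking $\gamma=1$ and $\Re\zeta_k>0$. In that case the left sides are Gaussian integrals, and the right sides are Schur's Pfaffian and Cauchy's determinant.

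If $z_0=\pm1$, then $\nu=n(2n+1)$ and $\mathcal V=\Delta(\eta)\prod_k(\bar\zeta_k-\zeta_k)$. Use \eqref{int4} with $\gamma(y)=y^{t/2}e^{-y^2/4}$. The substitution $y=u-v$, $y'=u+v$ shows that the entries of the Pfaffian are $8\pi f_{t/2}(\eta_i,\eta_j)$. So \eqref{rho4} is \eqref{limit4}.

If $z_0\ne\pm1$, then $\nu=n^2$ and
\[
\mathcal V=\big(\sqrt N\,|1-z_0^2|\big)^{n(n+1)}|\Delta(\zeta)|^2\big(1+O(N^{-1/2})\big).
\]
The Gaussian integral over $Y_0$ equals $4^n\big(\pi/|1-z_0^2|\big)^{n(n+1)}$. Using \eqref{int2} with $\gamma(y)=y^te^{-y^2/2}$, we find
\[
\rho_n=\prod_{k=1}^n\frac{\IE_{t-1}(-x_k)}\pi\;\det\Big[\int_0^\infty y^te^{-y^2/2-(\zeta_i+\bar\zeta_j)y}\,\dd y\Big]+O(N^{-1/4}).
\]
By \eqref{kernel}, the main term is $\det[K_t(\zeta_i,\zeta_j)]$. \qed

\begin{thebibliography}{99}
\bibitem{ARRS} K. Adhikari, N. K. Reddy, T. R. Reddy and K. Saha, Determinantal point processes in the plane from products of random matrices, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016), 16--46.
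\bibitem{AV} G. Akemann and G. Vernizzi, Characteristic polynomials of complex random matrix models, Nuclear Phys. B 660 (2003), 532--556.
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, Ann. Probab. 33 (2005), 1643--1697.
\bibitem{BR} F. Benaych-Georges and J. Rochet, Outliers in the single ring theorem, Probab. Theory Related Fields 165 (2016), 313--363.
\bibitem{BC} C. Bordenave and M. Capitaine, Outlier eigenvalues for deformed i.i.d. random matrices, Comm. Pure Appl. Math. 69 (2016), 2131--2194.
\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub, How many eigenvalues of a random matrix are real?, J. Amer. Math. Soc. 7 (1994), 247--267.
\bibitem{Fo} P. J. Forrester, Log-Gases and Random Matrices, Princeton University Press, 2010.
\bibitem{Fy} Y. V. Fyodorov, Kac--Rice inspired approach to non-Hermitian random matrices, arXiv:2506.21058.
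\bibitem{FK} Y. V. Fyodorov and B. A. Khoruzhenko, On absolute moments of characteristic polynomials of a certain class of complex random matrices, Comm. Math. Phys. 273 (2007), 561--599.
\bibitem{Gr} J. Grela, Diffusion method in random matrix theory, J. Phys. A 49 (2016), 015201.
\bibitem{Hua} L. K. Hua, Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains, American Mathematical Society, 1963.
\bibitem{Kr} M. Krishnapur, From random matrices to random analytic functions, Ann. Probab. 37 (2009), 314--346.
\bibitem{LZ} D.-Z. Liu and L. Zhang, Phase transition of eigenvalues in deformed Ginibre ensembles, arXiv:2204.13171.
\bibitem{LZ2} D.-Z. Liu and L. Zhang, Critical edge statistics for deformed GinUEs, arXiv:2311.13227.
\bibitem{LZ3} D.-Z. Liu and L. Zhang, Repeated erfc statistics for deformed GinUEs, arXiv:2402.14362.
\bibitem{MO} A. Maltsev and M. Osman, Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries, arXiv:2310.11429.
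\bibitem{Me} M. L. Mehta, Random Matrices, 3rd ed., Elsevier, 2004.
\bibitem{Ta} T. Tao, Outliers in the spectrum of iid matrices with bounded rank perturbations, Probab. Theory Related Fields 155 (2013), 231--263.
\bibitem{Zh} L. Zhang, Mean eigenvector self-overlap in deformed complex Ginibre ensemble, arXiv:2407.09163.
\end{thebibliography}

\end{document}
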